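\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathbf t}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Nonlinear Maxwell equations with local data]{The inverse problem for the time-harmonic Maxwell equations in Kerr-type media: arbitrary manifolds and local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

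\begin{abstract}
We show that electromagnetic measurements at one frequency, made on any open part of the boundary of any given compact connected oriented Riemannian $3$-manifold, determine the permittivity, the permeability and both Kerr coefficients of a nonlinear medium. The four coefficients are complex and only of class $C^1$. For general intensity-dependent susceptibilities, the whole Taylor series in the intensity is determined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(M,g)$ is a smooth, compact, connected and oriented Riemannian $3$-manifold with nonempty boundary, and $*$ is its Hodge star operator. An electromagnetic field of frequency $\omega>0$ is a pair of complex $1$-forms $(E,H)$. If the response of the medium depends on the intensity of the field, the pair satisfies
\begin{equation}\label{eq:maxwell}
\begin{cases}
*dE=i\omega\mu H+i\omega\chi_m(x,|H|^2)H,\\
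*dH=-i\omega\varepsilon E-i\omega\chi_e(x,|E|^2)E.
\end{cases}
\end{equation}
By a \emph{medium} we mean complex functions $\varepsilon,\mu\in C^1(M)$ with positive real parts, together with smooth maps $s\mapsto\chi_e(\cdot,s)$ and $s\mapsto\chi_m(\cdot,s)$ from a neighborhood of $0\in\R$ to $C^1(M)$ which vanish at $s=0$. The main example is the \emph{Kerr medium}
\begin{equation}\label{eq:kerr}
\chi_e(x,s)=a(x)s,\qquad \chi_m(x,s)=b(x)s,\qquad a,b\in C^1(M).
\end{equation}

\subsection{Direct problem}
Let $\tr$ be the tangential trace, that is, the pull-back of forms to $\p M$, and let $H_d$ be the space of $1$-forms $E$ with $E,dE\in L^2$. We call $\omega$ \emph{non-resonant} if the linear problem
$$
*dH+i\omega\varepsilon E=J_e,\qquad *dE-i\omega\mu H=J_m,\qquad \tr(E)=0
$$
has exactly one solution in $H_d\times H_d$ for all $J_e,J_m\in L^2$. This excludes a discrete set of frequencies \cite{A}.

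Fix $3<p\le6$ and a non-resonant $\omega$. If a smooth $1$-form $f$ on $\p M$ and its differential are small in $W^{1-1/p,p}(\p M)$, then \eqref{eq:maxwell} has a unique small solution in $W^{1,p}$ with $\tr(E)=f$. For Kerr media this is due to Assylbekov and Zhou \cite[Theorem~1.1]{AZ}. We recall in Section~\ref{sec:asymp} why it holds for all media.

\subsection{Inverse problem}
For a nonempty open set $\Gamma\subset\p M$, the \emph{local admittance map} is
$$
\Lambda^\Gamma(f)=\tr(H)|_\Gamma,\qquad f\in C_c^\infty\Omega^1(\Gamma)\ \text{ small}.
$$
Our main result is that it determines a Kerr medium, under no hypotheses other than those of the direct problem.

\begin{Theorem}\label{thm:kerr}
Let $\Gamma\subset\p M$ be any nonempty open set. For $j=1,2$, let $\varepsilon_j,\mu_j,a_j,b_j\in C^1(M)$ be complex functions, where $\varepsilon_j$ and $\mu_j$ have positive real parts, and let $\omega>0$ be non-resonant for both Kerr media. If $\Lambda_1^\Gamma(f)=\Lambda_2^\Gamma(f)$ for all sufficiently small $f\in C_c^\infty\Omega^1(\Gamma)$, then
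$$
\varepsilon_1=\varepsilon_2,\qquad\mu_1=\mu_2,\qquad a_1=a_2,\qquad b_1=b_2\qquad\text{in }M.
$$
\end{Theorem}

This is the case \eqref{eq:kerr} of the following theorem.

\begin{Theorem}\label{thm:main}
Let $\Gamma\subset\p M$ be any nonempty open set, and let $\omega>0$ be non-resonant for two media $(\varepsilon_j,\mu_j,\chi_{e,j},\chi_{m,j})$, $j=1,2$. If $\Lambda_1^\Gamma(f)=\Lambda_2^\Gamma(f)$ for all sufficiently small $f\in C_c^\infty\Omega^1(\Gamma)$, then $\varepsilon_1=\varepsilon_2$, $\mu_1=\mu_2$ and
$$
\p_s^k\chi_{e,1}(\cdot,0)=\p_s^k\chi_{e,2}(\cdot,0),\qquad
\p_s^k\chi_{m,1}(\cdot,0)=\p_s^k\chi_{m,2}(\cdot,0)
$$
in $M$ for all $k\ge1$. In particular, susceptibilities that are analytic in $s$ are determined.
\end{Theorem}

Assylbekov and Zhou \cite[Theorem~1.2]{AZ} obtained the conclusion of Theorem~\ref{thm:kerr} when $\Gamma=\p M$, $\varepsilon_j,\mu_j\in C^3(M)$, $4\le p<6$, and $(M,g)$ is admissible, that is, conformally embedded in the product of a line and a simple surface. We remove all of these restrictions. As in \cite{AZ}, the metric is given, and we do not address its recovery. In Euclidean domains, C\^arstea \cite{C} treated more general nonlinearities with full data, and Lu \cite{Lu} studied partial data. For the linear equations, uniqueness with full data was proved in \cite{OPS} for Euclidean domains, in \cite{CZ} for such domains and $C^1$ coefficients, and in \cite{KSU} for admissible manifolds. The partial data results \cite{COS,COST} impose geometric conditions on the measurement set.

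These works use complex geometrical optics solutions, which are not available on a general manifold. For the Laplace equation this obstacle was recently overcome in \cite{O1}; see also \cite{O2}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} simplified the method and applied it to magnetic Schr\"odinger equations and to linearized problems, and Lin \cite{Lin} deduced results for scalar quasilinear equations. Our proof follows the strategy of \cite{O1,CFKU}. From \cite{O1} come the continuation of a mixed Green kernel, the condition \eqref{eq:levi}, and the shrinking balls with log-concave radius. From \cite{CFKU} come the inhomogeneous kernel, the multiplier built from a negatively curved conformal metric, and the identity \eqref{eq:repr}.

The theorems of those papers do not apply here. The Maxwell system is not elliptic, and for $C^1$ coefficients its usual reduction to a Schr\"odinger equation has a potential that is only a distribution. We therefore prove what we need, and there are three new points. First, we estimate the kernel in terms of first order operators alone (Proposition~\ref{prop:poincare}), so that $\varepsilon$ and $\mu$ are differentiated only once. Secondly, a cancellation in the electromagnetic flux (Lemma~\ref{lem:flux}) compensates for the non-integrable singularity of the Green kernel. Thirdly, we test the nonlinearity only through the skew-symmetric part of its linearization, which causes no loss of derivatives.

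Section~\ref{sec:prelim} collects facts on the linear equations, and Section~\ref{sec:asymp} turns the measurements into integral identities. In Section~\ref{sec:partI} we state a local uniqueness result and use it to determine $\varepsilon$ and $\mu$. That result is proved in Sections~\ref{sec:kernel} and~\ref{sec:estimate}. The susceptibilities are determined in Section~\ref{sec:partII}. Two continuation lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The linear equations}
We write $U=(E,H)$, and let $d$ and the codifferential $\delta$ act on both entries. A dot denotes the complex \emph{bilinear} product given by $g$, and $(U,U')=\int(E\cdot E'+H\cdot H')\,dV_g$. The operator
$$
LU=(*dH+i\omega\varepsilon E,\ *dE-i\omega\mu H)
$$
satisfies
\begin{equation}\label{eq:green}
(LU,U')-(U,LU')=\int_{\p M}\tr(H)\wedge\tr(E')+\tr(E)\wedge\tr(H').
\end{equation}
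At a non-resonant frequency, $L$ with the boundary condition $\tr(E)=0$ has a bounded inverse $L^{-1}$ on $L^2$, which is symmetric for $(\cdot,\cdot)$. Let $\cS$ be the space of solutions of $LU=0$ with $\tr(E)\in C_c^\infty\Omega^1(\Gamma)$. By \cite[Theorems~3.1 and~3.2]{AZ}, $L^{-1}$ is bounded on $W^{1,p}(M)$, and the solution $U_f\in\cS$ with trace $f$ is bounded in $W^{1,p}(M)$ by the $W^{1-1/p,p}$ norms of $f$ and $df$. An index $j=1,2$ on $L$ or $\cS$ refers to the medium.

\subsection{Interior estimates}
Suppose that $LU=J$ in an open set, with $U,J,\delta J\in L^2_{\rm loc}$. Applying $\delta$ to the equation gives
\begin{equation}\label{eq:divcurl}
|dU|+|\delta U|\lesssim|U|+|J|+|\delta J|,
\end{equation}
so $U\in H^1_{\rm loc}$. If $J=0$, the embedding $H^1\subset L^6$ and the $L^6$ estimate for $d+\delta$ give $U\in W^{1,6}_{\rm loc}\subset C^{1/2}$. On small balls,
\begin{equation}\label{eq:interior}
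\sup_{B(x,h)}|U|+h^{1/2}[U]_{C^{1/2}(B(x,h))}\lesssim h^{-3/2}\|U\|_{L^2(B(x,2h))}.
\end{equation}

In a coordinate ball, fix a smooth orthonormal frame $e_1,e_2,e_3$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We identify $E$ with the matrix $\sum E(e_k)\sigma_k$, and likewise for $H$. Let $D=\sum\sigma_ke_k$ act on matrices from the left, with $e_k$ differentiating each entry. Then $D^2-\Delta_g$ has order one, where $\Delta_g$ is the scalar Laplacian. The multiplication rule for the $\sigma_k$ gives
\begin{equation}\label{eq:dirac}
|DU|\lesssim|dU|+|\delta U|+|U|.
\end{equation}
We also use the first order operator
$$
PU=\big(LU,\ \varepsilon^{-1}\delta(\varepsilon E),\ \mu^{-1}\delta(\mu H)\big).
$$
Its leading coefficients are smooth, the others are bounded, and $PU=0$ is equivalent to $LU=0$.

Let $X$ be relatively compact and open in the coordinate ball. A smooth real function $\varphi$ is a \emph{Carleman weight} on $\overline X$ if, on that set, $d\varphi\ne0$ and
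$$
\Hess\varphi(\nabla\varphi,\nabla\varphi)+\Hess\varphi(V,V)>0\quad\text{for }V\perp\nabla\varphi,\ |V|=|\nabla\varphi|.
$$
For example, if $d\psi\neq0$, then $e^{C\psi}$ is a Carleman weight for large $C$.

\begin{Lemma}\label{lem:carleman}
If $\varphi$ is a Carleman weight on $\overline X$, then for large $\tau$ and $U\in H_0^1(X)$,
$$
\|e^{\tau\varphi}U\|+\tau^{-1}\|e^{\tau\varphi}\nabla U\|\lesssim\tau^{-1/2}\|e^{\tau\varphi}PU\|,
$$
with norms in $L^2(X)$.
\end{Lemma}

\begin{proof}
We use the standard shift of the Sobolev index, as in \cite{ST}. Put $h=1/\tau$ and $\Delta_\varphi=e^{\tau\varphi}h^2\Delta_ge^{-\tau\varphi}$, and use semiclassical Sobolev norms. H\"ormander's estimate \cite[Section~8.3]{H} reads $h^{1/2}\|w\|_{H^2}\lesssim\|\Delta_\varphi w\|$ for $w$ supported near $\overline X$. Apply it to $\chi(1-h^2\Delta_{\R^3})^{-1/2}w$, where $w\in C_c^\infty(X)$ and $\chi=1$ near $\overline X$. The commutators are $O(h)\|w\|_{H^1}$ and can be absorbed. This gives
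$$
h^{1/2}\|w\|_{H^1}\lesssim\|\Delta_\varphi w\|_{H^{-1}}\lesssim\|e^{\tau\varphi}hDe^{-\tau\varphi}w\|+h\|w\|.
$$
Now take $w=e^{\tau\varphi}U$, use $|DU|\lesssim|PU|+|U|$, and absorb $h\|w\|$.
\end{proof}

As usual, this implies unique continuation: a solution of $LU=0$ in a connected open set is zero if it vanishes in a nonempty open subset.

\subsection{Green operators on a larger manifold}
Extend $(M,g)$ smoothly across $\p M$, and extend $\varepsilon_j,\mu_j$ as $C^1$ functions. The extensions of the two media need not agree. Use collar coordinates in which $M=\{x_3\ge0\}$. Choose $0\le\psi\in C_c^\infty(\Gamma)$ such that $\Gamma_0=\{\psi>0\}$ is nonempty and connected, and put
$$
W_0=\{-\epsilon\psi(x')<x_3<0\},\qquad N=M\cup\overline{W_0}.
$$
There are diffeomorphisms $M\to N$ that tend to the identity in $C^1$ as $\epsilon\to0$. Since pull-back commutes with $d$, they carry $*L_j$ on $N$ to $*L_j$ on $M$ plus a multiplication operator of small norm. We fix $\epsilon$ so small that $\omega$ is non-resonant on $N$ for both media. Let $G_j$ be the resulting bounded symmetric inverse of $L_j$ on $L^2(N)$.

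The kernel of an operator $T$ is defined by $(TJ)(y)=\int J(x)\cdot T(x,y)\,dV_g(x)$. It takes values in the tensor product of the fibers over $x$ and $y$. A subscript $x$ or $y$ shows on which variable and factor an operator acts. We write $N^\circ$ for the interior of $N$.

\begin{Lemma}\label{lem:green}
{\rm(a)} If $J\in L^2(W_0)$, then $G_jJ|_M$ lies in the $L^2(M)$ closure of $\cS_j$.

{\rm(b)} Off the diagonal, $G_1$ has a kernel $\sG$ with $L_{1,x}\sG=L_{1,y}\sG=0$. On compact subsets of $N^\circ$ we have $|\sG(x,y)|\lesssim\dist(x,y)^{-3}$.

{\rm(c)} Let $O\subset N^\circ$ be nonempty and open, and let $Q\subset N^\circ\setminus\overline O$ be a small closed ball. Every solution of $L_jU=0$ near $Q$ is a limit of fields $G_jJ$ with $J\in L^2(O)$, in $L^2(Q)$ and locally uniformly inside $Q$.
\end{Lemma}

\begin{proof}
(a) Write $G_jJ=(E,H)$. Let $\chi$ be smooth, equal to one near $\overline{W_0}$ and to zero near $\p M\setminus\Gamma$. Then $\tr((1-\chi)E)=0$ on $\p M$. Take smooth $E_k\to E$ in $H_d(M)$. The fields $(\chi E_k,0)-L_j^{-1}L_j(\chi E_k,0)$ belong to $\cS_j$ and converge to $(E,H)$.

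(b) Let $h$ be a small multiple of $\dist(x,y)$. The operator $G_1$ maps $L^2(B(x,2h))$ boundedly to solutions in $B(y,2h)$. By \eqref{eq:interior} it has a kernel, whose $L^2$ norm in the first variable is $O(h^{-3/2})$. Since $G_1L_1$ is the identity on test fields, the kernel also solves the equation in that variable. A second use of \eqref{eq:interior} gives the bound.

(c) Suppose that $F\in L^2(Q)$ annihilates all these fields. Then $G_jF$ vanishes in $O$, and hence in $N^\circ\setminus Q$. Thus $(F,U)=(L_jG_jF,U)=0$, and the Hahn--Banach theorem applies. Locally uniform convergence follows from \eqref{eq:interior}.
\end{proof}

\subsection{Static limits}
Fix $y\in N^\circ$ and oriented normal coordinates $z$ at $y$. For $V\in L^2(\R^3;\C^3)$, let $V_h$ be the $1$-form equal to $h^{-3/2}V(z/h)$ in the chart and to zero elsewhere. Let $\Pi$ be the orthogonal projection of $L^2(\R^3;\C^3)$ onto the gradient fields. We omit the index $j$.

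\begin{Lemma}\label{lem:static}
{\rm(a)} As $h\to0$, we have $i\omega\varepsilon(y)G(V_h,0)=((\Pi V)_h,0)+o(1)$ in $L^2(N)$.

{\rm(b)} For every harmonic polynomial $\phi$ there are solutions $U^h$ of $LU^h=0$ in $\{|z|<2h\}$ such that $U^h(hz)\to(\nabla\phi(z),0)$ uniformly for $|z|\le1$.

Both statements also hold with the two entries exchanged and $\varepsilon$ replaced by $-\mu$.
\end{Lemma}

\begin{proof}
By density, it suffices to prove (a) for $V=\nabla\psi+\curl A$ with $\psi,A\in C_c^\infty(\R^3)$. In this case
$$
L\big((\nabla\psi)_h,\ i\omega\varepsilon(y)hA_h\big)=(i\omega\varepsilon(y)V_h,0)+o(1),
$$
and we apply $G$. For (b), choose $\psi$ and $A$ with $\psi=\phi$ and $\curl A=-\nabla\phi$ in $\{|z|<2\}$, so that $V=0$ there. Take $U^h=i\omega\varepsilon(y)h^{3/2}G(V_h,0)$ and use (a) and \eqref{eq:interior}. The magnetic case is the same.
\end{proof}

\section{Asymptotics of the admittance map}\label{sec:asymp}

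The system \eqref{eq:maxwell} with $\tr(E)=f$ is equivalent to
\begin{equation}\label{eq:fixed}
U=U_f+L^{-1}\cN(U),\qquad \cN(U)=i\omega\big(-\chi_e(x,|E|^2)E,\ \chi_m(x,|H|^2)H\big).
\end{equation}
Since $W^{1,p}(M)$ is an algebra of continuous functions, the chain rule gives
\begin{equation}\label{eq:lip}
\|\cN(U)-\cN(U')\|\lesssim(\|U\|+\|U'\|)^2\|U-U'\|
\end{equation}
for small $U,U'$, with norms in $W^{1,p}$. Hence \eqref{eq:fixed} has a unique small solution, by the contraction principle. The solution with trace $hf$, $h\in\R$, equals $hU_f+O(h^3)$. We now expand in $h$, as in \cite{AZ,C}.

\begin{Proposition}\label{prop:identities}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:id1}
\int_M\big[(\varepsilon_1-\varepsilon_2)E_1\cdot E_2-(\mu_1-\mu_2)H_1\cdot H_2\big]\,dV_g=0,\qquad U_j\in\cS_j.
\end{equation}
Suppose in addition that $\varepsilon_1=\varepsilon_2$, $\mu_1=\mu_2$ and, for some $k\ge1$,
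\begin{equation}\label{eq:order}
\chi_{e,1}-\chi_{e,2}=a(x)s^k+O(s^{k+1}),\qquad\chi_{m,1}-\chi_{m,2}=b(x)s^k+O(s^{k+1}).
\end{equation}
Then for all $U,U''\in\cS$,
\begin{equation}\label{eq:id2}
\int_M\big[a|E|^{2k}E\cdot E''-b|H|^{2k}H\cdot H''\big]\,dV_g=0.
\end{equation}
\end{Proposition}

\begin{proof}
Let $V(h)$ be the solution with trace $hf$ in the first medium minus that in the second. Its electric trace vanishes on $\p M$ and its magnetic trace vanishes on $\Gamma$. By \eqref{eq:green},
\begin{equation}\label{eq:orth}
(L_2V(h),U'')=0\qquad\text{for all }U''\in\cS_2.
\end{equation}
If $U_1\in\cS_1$ has trace $f$, then $h^{-1}L_2V(h)\to(L_2-L_1)U_1$ as $h\to0$. This proves \eqref{eq:id1}. Under the additional assumptions, write $U_f=(E,H)$. Taylor's formula and \eqref{eq:lip} give, in $W^{1,p}$,
$$
LV(h)=i\omega h^{2k+1}\big(-a|E|^{2k}E,\ b|H|^{2k}H\big)+O(h^{2k+3})+O(h^2\|V(h)\|).
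$$
Applying $L^{-1}$ shows that $V(h)=O(h^{2k+1})$. Now divide \eqref{eq:orth} by $h^{2k+1}$ and let $h\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Part I}\label{sec:partI}

Given complex functions $q_e,q_m$ and complex $1$-forms $v_e,v_m$ of class $W^{1,p}(M)$, we extend them by zero to $N$ and put
\begin{equation}\label{eq:B}
BU=\big(q_eE+*(v_e\wedge E),\ q_mH+*(v_m\wedge H)\big).
\end{equation}
We call $B$ \emph{invisible} if $(BU_1,U_2)=0$ for all $U_j\in\cS_j$. By Lemma~\ref{lem:green}(a), an invisible $B$ satisfies
\begin{equation}\label{eq:invisible}
(BG_1J_1,G_2J_2)=0,\qquad J_1,J_2\in L^2(W_0).
\end{equation}
We first examine it at the boundary, using singular solutions in the manner of \cite{Al}.

\begin{Lemma}\label{lem:boundary}
If $B$ is invisible, then $q_e$, $q_m$, $\tr(v_e)$ and $\tr(v_m)$ vanish on $\Gamma_0$. Moreover, there is $m\in L^2(N)$, vanishing outside $\supp B$, such that
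\begin{equation}\label{eq:m}
|BU|+|\delta(BU)|\le m|U|
\end{equation}
for every solution of $L_1U=0$ in an open subset of $N^\circ$.
\end{Lemma}

\begin{proof}
Take normal coordinates at $y\in\Gamma_0$ in which $\p_{z_3}$ is the inward normal of $M$. Let $V=\psi\,dz_3$, where $\psi\ge0$ is a nonzero bump function which is radial about $z^0=(0,0,-1)$ and supported in $\{z_3<0\}$. In $\{z_3>0\}$ we have $\Pi V=\nabla\phi$, where $\phi$ is a nonzero real multiple of $\p_3|z-z^0|^{-1}$. Use \eqref{eq:invisible} with $J_1=(V_h,0)$ and $J_2=(V'_h,0)$, where $V'$ is one of $V,\p_1V,\p_2V$. With $v=v_e(y)$, Lemma~\ref{lem:static}(a) gives
$$
\int_{z_3>0}\big[q_e(y)\nabla\phi\cdot\nabla\phi'+v\cdot(\nabla\phi\times\nabla\phi')\big]\,dz=0,\qquad\phi'\in\{\phi,\p_1\phi,\p_2\phi\}.
$$
The first choice yields $q_e(y)=0$. For the other two, integration by parts yields
$$
\int_{z_3=0}(v_2\p_1\phi-v_1\p_2\phi)\,\p_l\phi\,dz_1dz_2=0,\qquad l=1,2.
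$$
Since $\phi$ is radial and nonconstant on this plane, $v_1=v_2=0$. The magnetic coefficients are treated in the same way.

It follows that the differentials in $N^\circ$ of the extended coefficients belong to $L^2$. To obtain \eqref{eq:m}, use \eqref{eq:divcurl} and the formulas $\delta(qE)=q\,\delta E-dq\cdot E$ and $d(v\wedge E)=dv\wedge E-v\wedge dE$.
\end{proof}

No derivative of $U$ appears on the right of \eqref{eq:m}. This would fail for a general matrix $B$, and it is the reason for the form \eqref{eq:B}. The core of the paper is the following result.

\begin{Proposition}\label{prop:local}
Let $W\subset N^\circ$ be a connected open set containing $W_0$. Let $x_0\in N^\circ$ lie on the boundary of a small open geodesic ball contained in $W$. There is a ball $\cV$ centered at $x_0$ such that every invisible $B$ which vanishes in $W$ satisfies
$$
q_e=q_m=0,\qquad dv_e=dv_m=0\qquad\text{in }\cV.
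$$
\end{Proposition}

Assuming this, we determine the linear coefficients. By \eqref{eq:id1}, the operator $B$ with $q_e=\varepsilon_1-\varepsilon_2$, $q_m=\mu_2-\mu_1$ and $v_e=v_m=0$ in $M$ is invisible. Let $W$ be the component of $N^\circ\setminus\supp B$ that contains $W_0$, and suppose that $W\neq N^\circ$. Choose a point of $W$ close to a point of $\p W\cap N^\circ$, and let $x_0$ be a nearest point to it outside $W$. Then $x_0\in\supp B$, whereas Proposition~\ref{prop:local} shows that $B=0$ near $x_0$. Hence $W=N^\circ$, and so $\varepsilon_1=\varepsilon_2$ and $\mu_1=\mu_2$ in $M$.

\section{Construction of the mixed kernel}\label{sec:kernel}

In this section and the next, $W$, $x_0$ and $B$ are as in Proposition~\ref{prop:local}. All continuation takes place in a fixed coordinate ball about $x_0$.

\subsection{The kernel and its continuation}
If $J\in L^2(W_0)$, then $G_2BG_1J$ solves the homogeneous equations in $W$ and vanishes in $W_0$ by \eqref{eq:invisible}. It therefore vanishes in $W$. Repeating the argument for the transpose $G_1B^tG_2$, we find
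\begin{equation}\label{eq:W}
G_2BG_1J=0\quad\text{in }W,\qquad J\in L^2(W).
\end{equation}
The range of $G_1B^tG_2$ consists of solutions in $W$. By \eqref{eq:interior}, $G_2BG_1$ thus has a kernel $K(x,y)$ on $W\times N$, which is locally bounded in $x$ with values in $L^2(N)$. It vanishes on $W\times W$, so we may set $K=0$ on $N^\circ\times W$. Off the diagonal,
\begin{equation}\label{eq:K}
L_{1,x}K=0,\qquad L_{2,y}K=B(y)\sG(x,y).
\end{equation}

A \emph{solution} of \eqref{eq:K} will mean an $L^2_{\rm loc}$ solution on an open set disjoint from the diagonal. By \eqref{eq:divcurl}, \eqref{eq:dirac} and \eqref{eq:m}, it belongs to $H^1_{\rm loc}$ and satisfies
\begin{equation}\label{eq:DK}
|D_xK|+|D_yK|\lesssim|K|+m(y)\dist(x,y)^{-3}.
\end{equation}
The difference of two solutions satisfies both homogeneous equations. Unique continuation applies to it in each variable, and hence on any connected open subset of the product.

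The next two lemmas are proved in the appendix. The second is a version for the Maxwell system of the continuation result in \cite[Proposition~3.3]{O1} and \cite[Proposition~2.2]{CFKU}.

\begin{Lemma}\label{lem:hartogs}
Let $X,Y$ be open sets with disjoint closures, let $\varphi_1,\varphi_2$ be Carleman weights on $\overline X,\overline Y$, and put $\varphi=\varphi_1(x)+\varphi_2(y)$. Let $K$ solve \eqref{eq:K} outside a relatively closed set $\Sigma\subset X\times Y$. Suppose that $c<c'$, that $\Sigma\cap\{\varphi\ge c\}$ is compact, and that $\varphi<c'$ on $\Sigma$. Then there is a solution on $\{\varphi>c\}$ that equals $K$ on $\{\varphi>c'\}$.
\end{Lemma}

Consider a hypersurface $\{\rho(x,y)=0\}$ on which $d_x\rho$ and $d_y\rho$ do not vanish. Put $n_1=\nabla_x\rho/|\nabla_x\rho|^2$, $n_2=\nabla_y\rho/|\nabla_y\rho|^2$ and $n=(n_1,-n_2)$. The convexity condition of \cite{O1}, as written in \cite{CFKU}, is
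\begin{equation}\label{eq:levi}
\Hess\rho(n,n)+\Hess\rho(V,V)>0\quad\text{if }V=(V_1,V_2),\ V_l\perp n_l,\ |V_l|=|n_l|.
\end{equation}
It depends only on the hypersurface and on the side $\{\rho>0\}$. It is also conformally invariant: multiplying the metric of the $l$-th factor by $e^{2\psi}$ changes the two terms by $-d\psi(n_l)$ and $d\psi(n_l)$.

\begin{Lemma}\label{lem:sweep}
Let $X$ be open and convex in coordinates, and let $Y\subset X$ be open. For $y\in Y$ and $s_0\le s\le s_1$, let $\Sigma_s(y)\subset X$ be smoothly embedded closed balls which contain $y$ in their interior, depend smoothly on $(s,y)$ and shrink as $s$ increases. Put
$$
\Omega_s=\{(x,y)\in X\times Y:x\notin\Sigma_s(y)\},
$$
and let $K$ solve \eqref{eq:K} on $\Omega_{s_0}$. Suppose that, for some compact $Y_1\subset Y$, the solution extends to the part of $\Omega_{s_1}$ where $y\notin Y_1$. Suppose also that for $y\in Y_1$ all the hypersurfaces $\{x\in\p\Sigma_s(y)\}$ satisfy \eqref{eq:levi}, with $\rho>0$ in $\Omega_s$. Then $K$ has a unique extension to a solution on $\Omega_{s_1}$.
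\end{Lemma}

\subsection{Continuation at a fixed distance from the diagonal}
Take normal coordinates at $x_0$ in which the center of the given ball lies on the negative third axis. For small $\lambda>0$, we describe $x$ and $y$ by the dilated coordinates
$$
\xi=x/\lambda+(0,0,1),\qquad\eta=y/\lambda+(0,0,1).
$$
On every bounded set of these coordinates, $\lambda^{-2}g$ converges smoothly to the Euclidean metric as $\lambda\to0$, and $\{\xi_3<0\}\subset W$ for small $\lambda$.

\begin{Lemma}\label{lem:initial}
Let $0<r_0<1$. If $\lambda$ is small enough, independently of $B$, there is a solution of \eqref{eq:K} on $\{|\xi|,|\eta|<10,\ |\xi-\eta|>r_0\}$ that equals $K$ when $\xi_3<0$ or $y\in W$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} We show that there is an absolute constant $c_0>0$ with the following property. For any open cube $Q$ centered at $0$ and all small $\lambda$, the kernel extends from $\{\min(\xi_3,\eta_3)<0\}$ to
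\begin{equation}\label{eq:cone}
\{(\xi,\eta)\in Q\times Q:\ \xi\ne\eta,\ \min(\xi_3,\eta_3)<c_0|\xi-\eta|\}.
\end{equation}
Let $\xi^0\ne\eta^0$ satisfy $\xi^0_3=0\le\eta_3^0$. After a translation and a dilation, $\xi^0=0$ and $|\eta^0|=1$. Choose a horizontal unit vector $e$ with $e\cdot\eta^0\ge0$, and put $w=(e-(0,0,1))/\sqrt2$. The ray from $\eta^0$ in the direction $w$ stays at distance at least $1/\sqrt2$ from $0$, and it leaves the upper half-space after a length at most $\sqrt2$. On $X=\{|\xi|<1/4\}$ and $Y=\{1/2<|\eta|<3\}$ set
\begin{gather*}
\psi_1=-\xi_3-\xi_1^2-\xi_2^2,\qquad\psi_2=w\cdot(\eta-\eta^0)-1000\,|w\times(\eta-\eta^0)|^2,\\
\varphi_1=C_2(e^{C_1\psi_1}-1),\qquad\varphi_2=e^{C_1\psi_2}-1.
\end{gather*}
For large $C_1$ these are Carleman weights for all metrics that are $C^1$ close to the Euclidean one. Let $\Sigma=\{\xi_3\ge0,\ \eta_3\ge0\}$, $c=e^{-C_1/10}-1<0$ and $c'=1+\max\varphi_2$. On $\Sigma$ we have $\varphi_1\le0$. Hence $\psi_2\ge-1/10$ on $\Sigma\cap\{\varphi\ge c\}$, and also $\psi_1\ge-1/100$ there if $C_2$ is large. This set is therefore compact in $X\times Y$, and Lemma~\ref{lem:hartogs} gives a solution on $\{\varphi>c\}$.

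For large $C_2$ we have $\varphi>c'$ at $\xi=(0,0,-1/8)$, for all $\eta$. The sets $\{\xi:\varphi>c,\ \xi_3<0\}$ are convex, so the new solution equals $K$ for $\xi_3<0$. As $\varphi(0,\eta^0)=0$, it is defined on a product of balls about $\xi^0$ and $\eta^0$, whose radii are a fixed multiple of $|\xi^0-\eta^0|$.

If two balls centered on $\{\xi_3=0\}$ meet, their intersection is convex and meets $\{\xi_3<0\}$. The local extensions thus agree with each other, and they vanish for $\eta_3<0$. This extends $K$ to $\{\xi_3<c_0|\xi-\eta|\}$. Exchanging the roles of the variables extends it to $\{\eta_3<c_0|\xi-\eta|\}$. The two extensions agree, because translating both points downwards joins any point of the intersection, within it, to the original domain.

\emph{Step 2.} Let $d_H$ be the hyperbolic distance in $\{\xi_3>-20\}$, so that
$$
\cosh d_H=1+\frac{|\xi-\eta|^2}{2(\xi_3+20)(\eta_3+20)}.
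$$
There is an absolute constant $C_0$ such that $d_H>C_0$ implies $\min(\xi_3,\eta_3)<c_0|\xi-\eta|$. Choose $0<a_0<C_0$ such that $d_H>2a_0$ on the set in the lemma. The level sets of $d_H$ satisfy \eqref{eq:levi} for the hyperbolic metric, uniformly for $a_0\le d_H\le2C_0$: the first term is zero and the second is positive. On $\{\eta_3\ge0\}$, the function $\psi(\eta)=\log(1+|\eta|^2)$ has bounded hyperbolic gradient and Hessian. Hence, for small $\epsilon>0$, the level sets of $d_H-\epsilon\psi(\eta)$ satisfy \eqref{eq:levi} when $a_0\le d_H\le2C_0$ and $\eta_3\ge0$. We also require that $\epsilon\psi<a_0$ for $|\eta|<10$. Put
$$
Y=\{\eta_3>-15,\ \epsilon\psi<C_0+1\},\qquad Y_1=\{\eta_3\ge0,\ \epsilon\psi\le C_0\}.
$$
Consider the closed hyperbolic balls with center $\eta\in Y$ and radius $a+\epsilon\psi(\eta)$, where $a$ decreases from $C_0$ to $a_0$. They lie in a fixed cube $X=Q$. By conformal invariance and compactness, \eqref{eq:levi} holds for $g$ over $Y_1$ when $\lambda$ is small. Step~1 gives the solution outside the balls when $a=C_0$. It does so for every $a$ when $\eta\notin Y_1$. Lemma~\ref{lem:sweep} extends the solution to $a=a_0$, which covers the required set. By unique continuation in $x$, the extension equals $K$ for $\xi_3<0$, and therefore vanishes for $y\in W$.
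\end{proof}

\subsection{Conformal metrics of negative curvature}
Let $o$ be the point $\xi=0$, and put $t=\log(\dist(o,\cdot)/\lambda)$. Then $t(x_0)=0$ and $\{t<0\}\subset W$. For parameters $A\ge1$ and $s\ge1$, define on $\{|t|\le1\}$
$$
I(u)=\int_0^se^{\sigma u}\,d\sigma,\qquad\theta(t)=A+9e^{-t}+10\log I(e^{-t}-e^{-1/4}),
$$
and
$$
r=e^{-\theta},\qquad\beta=-\theta',\qquad\kappa=\beta r^2,\qquad\gamma=(\lambda r)^{-2}g.
$$
From here to the end of Section~\ref{sec:estimate}, $A$ is large and $\lambda$ is small. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $A$, $\lambda$, $s$ or $B$.

The function $I$ is increasing and log-convex, and $I>1/2$ for $u>-1$. Restricting the multiple integrals $I^2$ and $I^3$ to a simplex gives $I'\le I^2$ and $I''\le2I^3$. Consequently,
\begin{equation}\label{eq:theta}
r\lesssim e^{-A},\qquad 3\le\beta\lesssim r^{-1/10},\qquad\beta\le\theta''\lesssim r^{-1/5}.
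\end{equation}
The function $r$ increases with $t$ and decreases with $s$. For $t\ge1/2$ it has a positive lower bound independent of $s$, while
\begin{equation}\label{eq:rate}
\lim_{s\to\infty}s^{-1}\log r(t)=-10(e^{-t}-e^{-1/4}),\qquad t<1/4.
\end{equation}

Let $\pi$ be a tangent plane with $g$-unit normal $\nu$. Its sectional curvatures are related by
$$
\sec_\gamma(\pi)=(\lambda r)^2\big(\sec_g(\pi)-\operatorname{tr}_\pi\Hess_g\theta-(\nu\theta)^2\big).
$$
With $d_o=\dist(o,\cdot)$ we have $\Hess_gt=d_o^{-2}(g-2\,dd_o\otimes dd_o)+O(1)$. Writing $\alpha=(\nu d_o)^2\in[0,1]$, we obtain
$$
-\sec_\gamma(\pi)=r^2e^{-2t}\big[(1-\alpha)\theta''+\alpha(\beta^2-2\beta)+O(\lambda^2\beta)\big].
$$
Thus \eqref{eq:theta} gives
\begin{equation}\label{eq:curv}
\kappa\lesssim-\sec_\gamma\lesssim r^{9/5},\qquad|d\theta|_\gamma\lesssim\beta r,\qquad|\Hess_\gamma\theta|_\gamma\lesssim r^{9/5}.
\end{equation}

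Let $Y=\{|t|<9/10\}$, and consider the $\gamma$-ball of radius $10r(y)^{-1/2}$ about $y\in Y$. By \eqref{eq:theta}, $r$ and $\beta$ vary on it by factors $1+O(r(y)^{3/10})$. After dilation to unit size, the metric on it is $C^2$ close to the Euclidean metric. Hence the $\gamma$-distance $\ell(x,y)$ is smooth for $0<\ell<3r(y)^{-1/2}$, and $\dist(x,y)$ is within a factor $2$ of $\lambda r(y)\ell$ there. In this region $r$, $\beta$ and $\kappa$ will denote the values at $y$, unless an argument is shown. We have
\begin{equation}\label{eq:small}
\beta r\ell\lesssim r^{2/5},\qquad r^{9/5}\ell\lesssim r^{13/10},\qquad r^{9/5}\ell^2\lesssim r^{4/5}.
\end{equation}

Use the metric $\gamma\oplus\gamma$, and let $\perp$ denote components normal to the geodesic joining $x$ and $y$. For $V=(V_1,V_2)$, the number $\Hess\ell(V,V)$ is the index form of the normal Jacobi field $J$ with end values $V_1^\perp$ and $V_2^\perp$. By \eqref{eq:curv} it dominates $\int_0^\ell(|J'|^2+\kappa|J|^2)$. At either end, $\ell|J|^2\le2\int|J|^2+2\ell^2\int|J'|^2$. Together with the usual comparison bounds from above, this gives
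\begin{equation}\label{eq:hess}
\begin{gathered}
\ell^{-1}(|V_1^\perp|-|V_2^\perp|)^2+\kappa\ell|V^\perp|^2\lesssim\Hess\ell(V,V)\lesssim\ell^{-1}|V|^2,\\
0\le\Delta_x\ell-2/\ell\lesssim r^{9/5}\ell,\qquad0\le\Delta_y\ell-2/\ell\lesssim r^{9/5}\ell.
\end{gathered}
\end{equation}
In particular, $\{\ell=1/2\}$ satisfies \eqref{eq:levi}.

Once $A$ is fixed, choose $r_0>0$ such that $r\ge10r_0$ whenever $s=1$ or $t\ge1/2$. Then take $\lambda$ small enough for Lemma~\ref{lem:initial}. We apply Lemma~\ref{lem:sweep} with $X=\{|\xi|<10\}$, $Y_1=\{0\le t\le1/2\}$ and $\Sigma_s(y)=\{x:\ell\le1/2\}$. For every $s\ge1$, it continues $K$ to
\begin{equation}\label{eq:domain}
(X\times Y)\setminus\{\ell\le1/2\}.
\end{equation}
The continuation vanishes for $t(y)<0$. For $t(y)\ge1/2$ it is the fixed solution of Lemma~\ref{lem:initial}.

\section{Estimates near the diagonal}\label{sec:estimate}

\subsection{A weighted inequality}
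The next inequality requires no boundary condition on $\{\ell=1\}$, and its constant does not depend on $s$.

\begin{Proposition}\label{prop:poincare}
Let $A$ be sufficiently large and $\lambda$ sufficiently small. If $\Psi(x,y)$ is of class $H^1$ and supported in $\{|t(y)|\le3/4,\ \ell\le2r^{-1/2}\}$, then
$$
\iint_{\ell>1}\beta r^{-2}|\Psi|^2\,dV_gdV_g\lesssim\lambda^2\iint_{\ell>1}\beta r^{-2}\big(|D_x\Psi|^2+|D_y\Psi|^2\big)\,dV_gdV_g.
$$
\end{Proposition}

\begin{proof}
By density we may assume that $\Psi$ is smooth, with a slightly larger support. In this proof all geometric quantities refer to $\gamma\oplus\gamma$, all integrals are over $\{\ell>1\}$, and components are differentiated as scalars. Put
$$
u=(r(x)r(y))^{1/2}\Psi,\qquad F_x=\lambda r(x)\,(r(x)r(y))^{1/2}D_x\Psi.
$$
Define $F_y$ symmetrically, and let $|F|^2=|F_x|^2+|F_y|^2$. Since the volume element is comparable to $(\lambda r)^{-6}dV_gdV_g$, we have to prove that
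\begin{equation}\label{eq:goal}
\int\kappa|u|^2\lesssim\int\beta|F|^2.
\end{equation}

The frame $\tilde e_k=\lambda re_k$ is $\gamma$-orthonormal, and $|\nabla\tilde e_k|\lesssim\beta r$. With $\widetilde D=\sum\sigma_k\tilde e_k$ we have, by \eqref{eq:curv},
\begin{equation}\label{eq:F}
F_x=\widetilde D_xu+S(x)u,\qquad|S|\lesssim\beta r,\qquad|\nabla S|\lesssim r^{9/5}.
\end{equation}
The covariance of the conformal Laplacian reads
$$
(\Delta_\gamma-\tfrac18\operatorname{Scal}_\gamma)u=\lambda^2r^{5/2}(\Delta_g-\tfrac18\operatorname{Scal}_g)(r^{-1/2}u).
$$
As $\Delta_g-D^2$ has order one, it implies
\begin{equation}\label{eq:lap}
\Delta_xu=\widetilde D_xF_x+O\big(\beta r|F|+\lambda r|\nabla u|+r^{9/5}|u|\big).
\end{equation}
The same formulas hold in $y$.

The function $\Phi=\frac12(\ell-1)_+^2$ is convex and $C^{1,1}$, with $\Hess\Phi=d\ell\otimes d\ell+(\ell-1)\Hess\ell$ for $\ell>1$. Set
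\begin{gather*}
Z=(\nabla_x\Phi,-\nabla_y\Phi),\qquad\Xi=(\nabla_xu,-\nabla_yu),\\
\cE=\Hess\Phi(\Xi,\overline\Xi),\qquad\cF=\kappa\big(\ell(\ell-1)|\nabla u|^2+|u|^2\big),
\end{gather*}
where $\cE$ is summed over the components of $u$.

\emph{Step 1: $\cE$ and $F$ control $\cF$.} The symbol of $\widetilde D$ in a unit direction is unitary. Thus \eqref{eq:F} expresses the derivatives along the geodesic in terms of the others, and
$$
|\nabla u|\lesssim|\nabla^\perp u|+|F|+\beta r|u|.
$$
By \eqref{eq:hess} and \eqref{eq:small}, it follows that
$$
\kappa\ell(\ell-1)|\nabla u|^2\lesssim\cE+|F|^2+r^{4/5}\kappa|u|^2.
$$
For fixed $y$, the volume density in polar coordinates increases with $\ell$. Integration by parts therefore gives Hardy's inequality $\int|u|^2\le4\int(\ell-1)^2|\nabla_xu|^2$ in the $x$ variable. For large $A$ we conclude that
\begin{equation}\label{eq:step1}
\int\cF\lesssim\int(\cE+|F|^2).
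\end{equation}

\emph{Step 2: the multiplier identity.} The field $Z$ is Lipschitz and vanishes for $\ell\le1$. Integration by parts gives
\begin{equation}\label{eq:multiplier}
\int\cE=\frac12\int(\dv Z)\big(|\nabla_xu|^2-|\nabla_yu|^2\big)-\operatorname{Re}\int\langle\Delta_xu-\Delta_yu,Zu\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Hermitian product. We have $Zu=(\ell-1)d\ell(\Xi)$ and $(\nabla_VZ)u=\Hess\Phi(V,\Xi)$. Since $\Hess\Phi$ is nonnegative and bounded,
\begin{equation}\label{eq:Z}
|Zu|\le(\ell-1)\cE^{1/2},\qquad|(\nabla_{\tilde e_k}Z)u|\lesssim\cE^{1/2}.
\end{equation}
Also $\dv Z=(\ell-1)(\Delta_x\ell-\Delta_y\ell)$. Applying \eqref{eq:hess} to each real component of $\Xi$, we get
$$
|\dv Z|\lesssim r^{9/5}\ell(\ell-1)\lesssim1,\qquad
\big||\nabla_xu|^2-|\nabla_yu|^2\big|\lesssim|\nabla u|\Big(\frac{\ell\,\cE}{\ell-1}\Big)^{1/2}.
$$
By \eqref{eq:small}, the first integrand on the right of \eqref{eq:multiplier} is $O(r^{3/10}(\cE\cF)^{1/2})$. In the second integrand we insert \eqref{eq:lap}. By \eqref{eq:Z}, the remainder contributes
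$$
O\big(|F|\cE^{1/2}+(\lambda+r^{3/10})(\cE\cF)^{1/2}\big).
$$

\emph{Step 3: removing the derivative from $F$.} It remains to bound the integral of $\operatorname{Re}\langle\widetilde D_xF_x,Zu\rangle$ and its analogue in $y$. We move $\widetilde D_x$ to the other factor, with an error $O(\beta r|F||Zu|)$ in the integrand. By \eqref{eq:F},
$$
\widetilde D_x(Zu)=ZF_x-S\,Zu-(ZS)u+\sum_k\sigma_k\big(\nabla_{\tilde e_k}Z-\nabla_Z\tilde e_k\big)u.
$$
The first term gives $\operatorname{Re}\int\langle F_x,ZF_x\rangle=-\frac12\int(\dv Z)|F_x|^2$. By \eqref{eq:Z} and \eqref{eq:small}, the sum of the other terms is at most a constant times
$$
\cE^{1/2}+r^{13/10}|u|+\beta r(\ell-1)|\nabla u|\lesssim\cE^{1/2}+(\beta\cF)^{1/2}.
$$
Altogether,
$$
\int\cE\lesssim\int\Big((\lambda+r^{3/10})(\cE\cF)^{1/2}+|F|^2+|F|\cE^{1/2}+\beta^{1/2}|F|\cF^{1/2}\Big).
$$
When $A$ is large and $\lambda$ is small, \eqref{eq:step1} and Young's inequality now yield $\int(\cE+\cF)\lesssim\int\beta|F|^2$. This proves \eqref{eq:goal}.
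\end{proof}

\subsection{The flux of the kernel}
Let $K$ be the solution on \eqref{eq:domain}. Let $\chi$ be a fixed smooth function of $\ell$ that vanishes for $\ell\le1$ and equals one for $\ell\ge2$. We extend it by one away from the diagonal. Put
$$
\Theta=L_{1,x}(\chi K),\qquad k(y)^2=\int_{1<\ell<2}|K(x,y)|^2\,dV_g(x).
$$
Then $\Theta(\cdot,y)$ is supported in the $g$-ball $Q_y$ of radius $5\lambda r(y)$ about $y$.

\begin{Lemma}\label{lem:flux}
For almost every $y\in Y$,
\begin{equation}\label{eq:repr}
\chi K(\cdot,y)=G_1\Theta(\cdot,y)\quad\text{in }X,
\end{equation}
and every solution of $L_1U=0$ near $\overline{Q_y}$ satisfies
\begin{equation}\label{eq:flux}
|(U,\Theta(\cdot,y))|\lesssim(\lambda r)^{3/2}k(y)\sup_{Q_y}|U|.
\end{equation}
\end{Lemma}

\begin{proof}
The difference $K'=\chi K-G_1\Theta$ satisfies $L_{1,x}K'=0$. It does not depend on the choice of cutoff, because $G_1L_1$ is the identity on compactly supported $H^1$ fields. For $y$ near a given $y_0$, we may thus replace $\chi$ by $\chi_0=\chi(\cdot,y_0)$. Test $L_{2,y}K'$ with a field $J(y)$ supported near $y_0$. By \eqref{eq:K} the result is $\chi_0V-G_1L_1(\chi_0V)$, where $V=G_1B^tJ$. This is zero, since $\chi_0V$ satisfies the boundary condition on $\p N$. Hence $L_{2,y}K'=0$. As $Y$ is connected and $K'=0$ for $t(y)<0$, we obtain \eqref{eq:repr}.

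Let $K_E$ and $K_H$ be the two entries of $K$ in the $x$ variable. Then
$$
(U,\Theta(\cdot,y))=\int d\chi\wedge K_H\wedge E+d\chi\wedge K_E\wedge H,\qquad|d\chi|\lesssim(\lambda r)^{-1}.
$$
Since $|dE|\lesssim|U|$, the homotopy formula of the Poincar\'e lemma in $Q_y$ gives
$$
E=d\phi+E_0,\qquad|\phi|+|E_0|\lesssim\lambda r\sup_{Q_y}|U|.
$$
By Stokes' theorem, $\int d\chi\wedge K_H\wedge d\phi=\int\phi\,d\chi\wedge dK_H$, and $|dK_H|\lesssim|K|$ by \eqref{eq:K}. So the first term is at most a constant times $\sup_{Q_y}|U|\int_{1<\ell<2}|K|\,dV_g$. The second term is similar, and the Cauchy--Schwarz inequality gives \eqref{eq:flux}.
\end{proof}

\begin{Lemma}\label{lem:bound}
One can fix $A$ and then $\lambda$, independently of $B$, so that
$$
\int_{|t|<1/2}r^{-2}k^2\,dV_g\le C\,r(x_0)^{-51/10}\qquad\text{for all }s\ge1,
$$
with $C$ independent of $s$.
\end{Lemma}

\begin{proof}
Let $\zeta=\zeta_1(t(y))\,\zeta_2(r^{1/2}\ell)$. Here $\zeta_1=1$ for $t\le1/2$ and $\zeta_1=0$ for $t\ge3/4$, while $\zeta_2=1$ on $[0,1]$ and $\zeta_2=0$ on $[2,\infty)$. Recall that $K=0$ for $t(y)<0$. We apply Proposition~\ref{prop:poincare} to $\zeta K$, with a further cutoff inside $\{\ell<1\}$. The left side dominates $\int\beta r^{-2}\zeta_1^2k^2$. By \eqref{eq:DK}, there are four terms on the right.

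The term containing $\zeta|K|$ is absorbed if $\lambda$ is small.

The source term is at most $C\int\beta r^{-5}m^2\le Cr(x_0)^{-51/10}$. Here we used \eqref{eq:theta} and the fact that $r\ge r(x_0)$ on the support of $m$.

The term containing $d\zeta_1$ is bounded independently of $s$. Indeed, on its support $r$ is bounded below, and $K$ is the solution of Lemma~\ref{lem:initial} on a fixed compact set.

Finally, on the support of $d\zeta_2$ we have $\dist(x,y)\asymp\lambda r^{1/2}$ and $|d\zeta_2|_g\lesssim\lambda^{-1}r^{-1/2}$. Use \eqref{eq:repr}, and then \eqref{eq:flux} with $U=\sG(\cdot,x)$. This gives
$$
|K(x,y)|\lesssim(\lambda r)^{3/2}k(y)\dist(x,y)^{-3},\qquad\text{so}\qquad\lambda^2\int|d\zeta_2|_g^2|K|^2\,dV_g(x)\lesssim r^{1/2}k(y)^2.
$$
The last term is therefore absorbed if $A$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Fix $A$ and $\lambda$ as above. Let $O\subset W\cap X$ be the unit ball about $\xi=(0,0,-5)$ in the dilated coordinates, and let $\mathcal U=\{G_1J:J\in L^2(O)\}$. For $U=G_1J\in\mathcal U$ put $TU=G_2BU$. The definition of $K$, the identity \eqref{eq:repr} and the symmetry of $G_1$ give
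\begin{equation}\label{eq:T}
TU(y)=(J,K(\cdot,y))=(U,\Theta(\cdot,y))\qquad\text{for almost every }y\in Y.
\end{equation}

\emph{Step 1: $T$ acts pointwise.} Apply Lemma~\ref{lem:static}(b) with linear $\phi$, and then Lemma~\ref{lem:green}(c). We obtain $U^1,\dots,U^6\in\mathcal U$ whose values form a basis at $x_0$. Let $\cV\subset\{|t|<1/100\}$ be a ball about $x_0$ on whose closure they remain a basis. It does not depend on $B$. Define a matrix field $R$ on $\cV$ by $RU^l=TU^l$. We have $TU^l\in H^1(\cV)$ by \eqref{eq:divcurl} and \eqref{eq:m}, and $U^l\in W^{1,6}(\cV)$. Hence $R\in H^1(\cV)$. By \eqref{eq:W}, $R=0$ in $\cV\cap W$.

Let $U\in\mathcal U$ and $y\in\cV$, and write $U(y)=\sum c_lU^l(y)$. The solution $U-\sum c_lU^l$ vanishes at $y$. By \eqref{eq:interior} it is at most $Cr^{1/2}$ on $Q_y$, with $C$ independent of $y$ and $s$. Now \eqref{eq:T} and \eqref{eq:flux} give $|TU(y)-R(y)U(y)|\le Cr^2k(y)$. By Lemma~\ref{lem:bound},
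$$
\|TU-RU\|_{L^2(\cV)}^2\le C\,\big(r|_{t=1/100}\big)^6\big(r|_{t=0}\big)^{-51/10}.
$$
Since $6(e^{-1/100}-e^{-1/4})>\frac{51}{10}(1-e^{-1/4})$, the right side tends to zero as $s\to\infty$, by \eqref{eq:rate}. Thus $TU=RU$ in $\cV$, and
\begin{equation}\label{eq:intertwine}
L_2(RU)=BU.
\end{equation}
By Lemma~\ref{lem:green}(c), this also holds in every small ball in $\cV$, for every solution of $L_1U=0$ near its closure.

\emph{Step 2: the form of $R$.} Write $RU=(R_{11}E+R_{12}H,\ R_{21}E+R_{22}H)$. Let $y\in\cV$ be a Lebesgue point of $R$, and let $S$ be a symmetric trace-free matrix. Use the solutions $U^h$ of Lemma~\ref{lem:static}(b) with $\nabla\phi=Sz$. By \eqref{eq:intertwine}, $|d(RU^h)|\le C(1+|R|)$ for $|z|<h$. Dilating and letting $h\to0$, we find that the fields $R_{11}(y)Sz$ and $R_{21}(y)Sz$ are curl-free. The magnetic solutions give the same conclusion for the other two blocks.

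So each $R_{il}(y)S$ is symmetric. Taking for $S$ the matrix $\operatorname{diag}(1,-1,0)$ and its permutations, we see that $R_{il}(y)$ is diagonal in every orthonormal basis. Hence $R_{il}=c_{il}\operatorname{Id}$, with scalar functions $c_{il}\in H^1(\cV)$.

We expand \eqref{eq:intertwine}, using $*dE=i\omega\mu_1H$ and $*dH=-i\omega\varepsilon_1E$. No derivatives of $U$ remain, and the $U^l$ form a basis. We may therefore compare the skew-symmetric and the scalar parts of the coefficients of $E$ and $H$. Among the resulting equations are
\begin{gather*}
dc_{11}=dc_{22}=0,\qquad dc_{21}=v_e,\qquad dc_{12}=v_m,\\
q_e=i\omega(\varepsilon_2c_{11}-\varepsilon_1c_{22}),\qquad q_m=i\omega(\mu_1c_{11}-\mu_2c_{22}).
\end{gather*}
The constants $c_{11}$ and $c_{22}$ are zero, because $R=0$ in $\cV\cap W$. Thus $q_e=q_m=0$, and $v_e,v_m$ are exact in $\cV$.\qed

\section{Proof of Theorem~\ref{thm:main}: Part II}\label{sec:partII}

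By Section~\ref{sec:partI} the linear coefficients agree, and we write $\cS=\cS_1=\cS_2$. By induction on $k\ge1$, it suffices to assume \eqref{eq:order} and to prove that $a=b=0$.

\subsection{A skew-symmetric integral identity}
Replace $U$ by $z_1U+z_2U'$ in \eqref{eq:id2}, and take the coefficient of $z_1^{k+1}\bar z_2^{\,k}$. For all $U,U',U''\in\cS$, this gives
$$
\int_M\big[a(E\cdot\overline{E'})^k\,E\cdot E''-b(H\cdot\overline{H'})^k\,H\cdot H''\big]\,dV_g=0.
$$
Differentiate in $U$ in the direction $U_1$, and set $U''=U_2$. Then subtract the same identity with $U_1$ and $U_2$ exchanged. The terms containing $E_1\cdot E_2$ and $H_1\cdot H_2$ cancel. With the notation $E\times E'=*(E\wedge E')$, we have
$$
(E_1\cdot\overline{E'})(E\cdot E_2)-(E_2\cdot\overline{E'})(E\cdot E_1)=\big((\overline{E'}\times E)\times E_1\big)\cdot E_2.
$$
It follows that, for all $U,U'\in\cS$, the operator \eqref{eq:B} with $q_e=q_m=0$ and
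\begin{equation}\label{eq:v}
v_e=a\,(E\cdot\overline{E'})^{k-1}\,\overline{E'}\times E,\qquad v_m=-b\,(H\cdot\overline{H'})^{k-1}\,\overline{H'}\times H
\end{equation}
is invisible. These forms belong to $W^{1,p}(M)$ because $p>3$.

\subsection{End of the proof}
Let $W$ be the component of $N^\circ\setminus(\supp a\cup\supp b)$ that contains $W_0$, and suppose that $W\ne N^\circ$. Choose $x_0\in\supp a\cup\supp b$ as at the end of Section~\ref{sec:partI}. Proposition~\ref{prop:local} provides a single ball $\cV$ about $x_0$ in which the forms \eqref{eq:v} are closed for all $U,U'\in\cS$.

Let $y\in\cV$ be an interior point of $M$. By Lemma~\ref{lem:green}(a),~(c) and \eqref{eq:interior}, any solution near a small closed ball about $y$ is, inside that ball, a locally uniform limit of elements of $\cS$. The forms \eqref{eq:v} are therefore closed for such local solutions as well. Take the electric solutions of Lemma~\ref{lem:static}(b), with $\phi=z_1z_2$ for $U$ and $\phi=z_1$ for $U'$. Dilating and letting $h\to0$, we find that
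$$
a(y)\,z_1z_2^{k-1}\,dz_3
$$
is closed in the unit ball. Hence $a(y)=0$. The magnetic solutions give $b(y)=0$ in the same way. By continuity, $a=b=0$ in $\cV\cap M$, which contradicts the choice of $x_0$. Thus $W=N^\circ$ and $a=b=0$ in $M$. Theorems~\ref{thm:main} and~\ref{thm:kerr} are proved.\qed

\appendix

\section{Continuation of solutions in two variables}

\begin{proof}[Proof of Lemma~\ref{lem:hartogs}]
We use a weighted form of Ehrenpreis's proof of Hartogs' theorem \cite{E}. Let $\psi$ be a cutoff equal to one near $\overline Y$ and to zero near $\overline X$. The kernel of $G_2\psi BG_1$ solves \eqref{eq:K} on all of $X\times Y$. After subtracting it, we may assume that $P_1K=P_2K=0$. Here $P_1$ is the operator $P$ of the first medium acting in $x$, and $P_2$ is that of the second medium acting in $y$. These operators commute.

Choose $\zeta\in C_c^\infty(X\times Y)$ equal to one near $\Sigma\cap\{\varphi\ge c\}$. Choose $\chi\in C^\infty(X\times Y)$ which vanishes near $\Sigma$ and is such that, near each point of $\supp(1-\chi)$, we have $\varphi<c'$ and either $\varphi<c$ or $\zeta=1$. Put
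$$
f_l=\zeta P_l(\chi K)=\zeta[P_l,\chi]K,\qquad e=P_2f_1-P_1f_2.
$$
The $f_l$ belong to $H^1$ and have compact support in $\{\varphi\le c'\}$. They equal $P_l(\chi K)$ on $\{\varphi>c\}$. Each term of $e$ contains a derivative of $\zeta$ and a derivative of $\chi$, so $e$ is supported in $\{\varphi\le c\}$. With the notation $\|w\|_\tau=\|e^{\tau\varphi}w\|_{L^2(X\times Y)}$, we thus have
$$
\|f_l\|_\tau\le Ce^{\tau c'},\qquad\|e\|_\tau\le Ce^{\tau c}.
$$

Let $\tau$ be a large integer. By Lemma~\ref{lem:carleman}, $P_1$ is injective on $H_0^1(X)$ and has closed range in $L^2(X,e^{2\tau\varphi_1}dV_g)$. Let $\Pi_\tau$ be the orthogonal projection onto this range, and put $S_\tau=P_1^{-1}\Pi_\tau$. Both operators are uniformly bounded for $\|\cdot\|_\tau$. They act in $x$ alone, so they commute with $P_2$ and preserve supports in $y$. The function $w_\tau=S_\tau f_1$ satisfies $\|w_\tau\|_\tau\le Ce^{\tau c'}$ and
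$$
P_2w_\tau=f_2+S_\tau e,\qquad P_2(P_1w_\tau-f_1)=(\Pi_\tau-1)(P_1f_2+e)=(\Pi_\tau-1)e.
$$
Both $w_{\tau+1}-w_\tau$ and $P_1w_\tau-f_1$ have compact support in $y$. Lemma~\ref{lem:carleman} in that variable gives
$$
\|w_{\tau+1}-w_\tau\|_\tau+\|P_1w_\tau-f_1\|_\tau+\|P_2w_\tau-f_2\|_\tau\le Ce^{\tau c}.
$$
Hence $w_\tau$ converges in $L^2_{\rm loc}(\{\varphi>c\})$. The limit $w$ satisfies $P_lw=f_l$ there and vanishes on $\{\varphi>c'\}$. The required solution is $\chi K-w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
We first show that a solution given on $\{\rho>0\}$ extends across any point off the diagonal at which \eqref{eq:levi} holds. Multiply the metric of each factor by a constant, and choose normal coordinates $x=(x_1,x')$, $y=(y_1,y')$ at the point, so that $d\rho=dx_1+dy_1$ there. Let $Q$ be the Hessian of $\rho$ at the origin, and write $V=(x',y')$.

By \eqref{eq:levi}, the form $Q(V,V)+\frac12Q(n,n)|V|^2$ is positive at the nonzero points of the cone $|x'|^2=|y'|^2$. By Finsler's lemma on pairs of quadratic forms, it becomes positive definite after adding a suitable real multiple of $|x'|^2-|y'|^2$. So there are $k_1,k_2$ with $k_1+k_2=Q(n,n)$ for which $Q(V,V)+k_1|x'|^2+k_2|y'|^2$ is positive definite. For small $\epsilon>0$ put
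\begin{align*}
\varphi_1&=x_1+\tfrac12(k_1-\epsilon)x_1^2-\tfrac12(k_1-2\epsilon)|x'|^2+x_1Q(n,(x',0)),\\
\varphi_2&=y_1+\tfrac12(k_2-\epsilon)y_1^2-\tfrac12(k_2-2\epsilon)|y'|^2-y_1Q(n,(0,y')).
\end{align*}
These are Carleman weights near the origin, because $(k_l-\epsilon)-(k_l-2\epsilon)>0$. Their sum $\varphi$ has the same differential as $\rho$ at the origin. On a tangent vector $\alpha n+V$, the form $Q-\Hess\varphi$ takes the value
$$
2\epsilon\alpha^2+Q(V,V)+k_1|x'|^2+k_2|y'|^2-2\epsilon|V|^2,
$$
and so it is positive definite on the tangent space. For large $C$, the function $\rho+C\rho^2-\varphi$ therefore has a nondegenerate minimum at the origin. Hence, in a product of small balls, $\varphi\le-c_1(|x|^2+|y|^2)$ on $\Sigma=\{\rho\le0\}$, for some $c_1>0$.

Lemma~\ref{lem:hartogs} now applies with some $c<0$ and with any $c'>0$. Choose a neighborhood of the origin in $\{\varphi>c\}$ whose intersection with $\{\rho>0\}$ is connected, and take $c'$ so small that this intersection meets $\{\varphi>c'\}$. By unique continuation, the solution provided by the lemma equals $K$ on the intersection. This proves the local statement.

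The sets $X\setminus\Sigma_s(y)$ are connected, so an extension to $\Omega_s$ is unique, even locally in $y$. Let $s_*$ be the supremum of the $s$ for which an extension exists. Taking a union, we obtain one on $\Omega_{s_*}$. Suppose that $s_*<s_1$. We continue the solution locally across the compact set $\{y\in Y_1,\ x\in\p\Sigma_{s_*}(y)\}$. In a collar of the hypersurface, we may take the local domains to be products of pieces of the hypersurface with one short interval. Every component of an overlap then meets $\Omega_{s_*}$, so the continuations agree. For $s$ slightly larger than $s_*$, they cover the part of $\Omega_s$ over a neighborhood of $Y_1$. The rest of $\Omega_s$ is covered by hypothesis. This contradiction shows that $s_*=s_1$.
\end{proof}

\end{document}
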